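# A short proof of the central limit theorem for descents in conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lee proved that the number of descents of a uniform element of any conjugacy class of $S_n$ is asymptotically normal. They estimated its normalized moment generating function with error $O(n^{-1/2}\log^3 n)$, uniformly over all classes. We obtain their theorem by evaluating a finite product identity at one point and expanding $\log(1+z)$ to second order. The argument removes the logarithmic factor, which gives the optimal error $O(n^{-1/2})$, and it allows complex arguments. We include a proof of the product identity.

## 1. Introduction

Let $\mathcal C_\lambda\subset S_n$ be the class of permutations with $m_i$ cycles of length $i$, so that $\sum_i i\,m_i=n$. Let $\pi$ be uniform in $\mathcal C_\lambda$. Write $\operatorname{des}(\pi)$ for the number of $j<n$ with $\pi(j)>\pi(j+1)$, and put

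$$
D=1+\operatorname{des}(\pi),\qquad \alpha=\frac{m_1}{n},\qquad
W=\frac1{\sqrt n}\Big(D-\frac{n+1}2+\frac{\alpha^2n}{2}\Big),\qquad
v(\alpha)=\frac{1-4\alpha^3+3\alpha^4}{12}.
$$

**Theorem.** *For every $R>0$ there is a constant $C_R$ such that, for all $n\ge1$, all $\lambda\vdash n$ and all complex $s$ with $|s|\le R$,*

$$
\Big|\,\mathbb E\,e^{sW}-e^{v(\alpha)s^2/2}\Big|\le \frac{C_R}{\sqrt n}. \tag{1}
$$

*Consequently, if $n\to\infty$ and $m_1/n\to\alpha_0\in[0,1]$, then $W$ converges in distribution to $\mathcal N(0,v(\alpha_0))$.*

Here $\mathcal N(0,0)$ is the point mass at $0$. Replacing $D$ by $\operatorname{des}(\pi)$ multiplies $\mathbb E\,e^{sW}$ by $e^{-s/\sqrt n}$, so the theorem holds under either convention for the descent number.

### Previous results

Fulman [F] proved the central limit theorem for classes without short cycles, and Kim [K] proved it for fixed-point-free involutions. The general case is due to Kim and Lee [KL1, Theorems 1.4 and 1.5]. They proved (1) for real $s$ with right side $C(s)\,n^{-1/2}\log^3n$, which is the best previous bound I know.

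Their proof writes the moment generating function as an infinite series for $s<0$ and derives a second series for $s>0$. It splits the series into two ranges, bounds one, and compares the other with an integral. It then estimates that integral by Laplace's method, with a separate bound for the tails.

In [KL2] they treated descents jointly with the major index. There a one-sided version of Curtiss' theorem makes the second series unnecessary for convergence in distribution. The splitting and the integral asymptotics remain, and the estimate has error $O(n^{-1/6})$ and covers only negative arguments. Fulman, Kim and Lee [FKL] adapted this method to peaks.

Féray and Kammoun [FK] gave a different proof of asymptotic normality, valid for all vincular pattern counts. They bound cumulants of every order using weighted dependency graphs. Their theorem gives convergence in distribution and of moments, but no estimate like (1).

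### What is new

The contribution is the proof in Section 2 and the sharper bound it gives. The proof uses only finite sums and products, treats all values of $s$ together, and needs no prior computation of the variance. Its only combinatorial input is the following known identity, in which $\mu$ is the Möbius function.

**Lemma.** *As polynomials in $x$,*

$$
\mathbb E\prod_{k=1}^n\big(1+(k-D)x\big)=\prod_{i=1}^n\prod_{k=0}^{m_i-1}(1+\delta_{i,k}),
\qquad
\delta_{i,k}=ik\,x^i+\sum_{d\mid i,\ d<i}\mu(i/d)\,x^{i-d}. \tag{2}
$$

The identity comes from a bijection of Gessel and Reutenauer [GR]. It is equivalent to the formula of Diaconis, McGrath and Pitman [DMP] for the cycle type of a riffle shuffle. It is also equivalent to Fulman's generating function, which [KL1] quotes as its starting point. We prove it in Section 3.

The idea is that at $x=-s\,n^{-3/2}$ the product on the left of (2) is already close to a constant multiple of $e^{sW}$. The expansion of this product at the scale $n^{-3/2}$ goes back to Bayer and Diaconis [BD], who combined it with the normality of the Eulerian numbers to analyse riffle shuffles. We use it in the opposite direction, to deduce normality.

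## 2. Proof of the theorem

Fix $R>1$. It suffices to prove (1) for $|s|\le R-1$, since $R$ is arbitrary. Every $O(\cdot)$ below holds for each $\pi\in\mathcal C_\lambda$, with a constant depending only on $R$.

Put $Y=D-\frac{n+1}2$. Since $1\le D\le n$,

$$
|Y|\le\frac n2,\qquad \frac Yn=-\frac{\alpha^2}2+\frac W{\sqrt n},\qquad |W|\le\sqrt n. \tag{3}
$$

We may assume $n\ge4R^2$, because for smaller $n$ both terms on the left of (1) are $O(1)$. For complex $s$ with $|s|\le R$, we evaluate (2) at

$$
x=-\frac{s}{n^{3/2}},\qquad\text{so that}\qquad n|x|\le \frac R{\sqrt n}\le\frac12 .
$$

We use the expansion

$$
1+z=\exp\big(z-\tfrac12z^2+O(|z|^3)\big)\qquad(|z|\le\tfrac12), \tag{4}
$$

whose error term is real when $z$ is real. If (4) is applied to at most $n$ factors, each with $|z|\le n|x|$, the errors add up to $O(n^4|x|^3)=O(n^{-1/2})$.

**Step 1: the left side of (2).** We have

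$$
\sum_{k=1}^n(k-D)=-nY,\qquad \sum_{k=1}^n(k-D)^2=nY^2+\frac{n^3-n}{12}.
$$

Hence (4) gives

$$
\prod_{k=1}^n\big(1+(k-D)x\big)=\exp\Big(\frac{sY}{\sqrt n}-\frac{s^2Y^2}{2n^2}-\frac{s^2}{24}+O(n^{-1/2})\Big).
$$

By (3),

$$
\Big|\frac{Y^2}{n^2}-\frac{\alpha^4}4\Big|=\frac{|W|}{\sqrt n}\,\Big|\frac Yn-\frac{\alpha^2}2\Big|\le\frac{|W|}{\sqrt n}.
$$

So the product equals

$$
\exp\Big(sW-\frac{s\alpha^2\sqrt n}2-\frac{s^2\alpha^4}8-\frac{s^2}{24}+O\Big(\frac{1+|W|}{\sqrt n}\Big)\Big). \tag{5}
$$

**Step 2: the right side of (2).** First let $i\ge2$ and $0\le k<m_i$. Then $ik\le n$, so $|ik\,x^i|\le n|x|^2\le|x|$. There are at most $i-1$ other terms in $\delta_{i,k}$, each of modulus at most $|x|$. Thus $|\delta_{i,k}|\le i|x|$, and

$$
\sum_{i\ge2}\sum_{k<m_i}|\delta_{i,k}|\le |x|\sum_i i\,m_i=n|x|.
$$

By (4), the factors with $i\ge2$ have product $\exp(O(n^{-1/2}))$.

For $i=1$ we have $\delta_{1,k}=kx$, and

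$$
\sum_{k<m_1}k=\frac{\alpha^2n^2}2+O(n),\qquad \sum_{k<m_1}k^2=\frac{\alpha^3n^3}3+O(n^2).
$$

By (4) again, the whole right side of (2) equals

$$
\exp\Big(-\frac{s\alpha^2\sqrt n}2-\frac{s^2\alpha^3}6+O(n^{-1/2})\Big). \tag{6}
$$

**Step 3: comparison.** By (2), the expectation of (5) is (6). The terms $s\alpha^2\sqrt n/2$ cancel, and $\frac1{24}-\frac{\alpha^3}6+\frac{\alpha^4}8=\frac12v(\alpha)$. Collecting the two error terms into one random variable $\varepsilon_s$, we obtain

$$
\mathbb E\,e^{sW+\varepsilon_s}=e^{v(\alpha)s^2/2},\qquad \varepsilon_s=O\Big(\frac{1+|W|}{\sqrt n}\Big), \tag{7}
$$

where $\varepsilon_s$ is real if $s$ is real.

Since $|W|\le\sqrt n$, we have $\varepsilon_s=O(1)$. So (7), applied with real arguments, shows that

$$
\mathbb E\,e^{tW}=O(1)\qquad(-R\le t\le R). \tag{8}
$$

The boundedness of $\varepsilon_s$, together with $1+|W|\le e^W+e^{-W}$, also gives

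$$
|1-e^{\varepsilon_s}|=O(|\varepsilon_s|)=O\big(n^{-1/2}(e^{W}+e^{-W})\big).
$$

Now let $|s|\le R-1$ and $t=\operatorname{Re}s$. By (7) and (8),

$$
\Big|\mathbb E\,e^{sW}-e^{v(\alpha)s^2/2}\Big|
\le\mathbb E\big[e^{tW}\,|1-e^{\varepsilon_s}|\big]
=O\Big(\frac{\mathbb E\,e^{(t+1)W}+\mathbb E\,e^{(t-1)W}}{\sqrt n}\Big)
=O(n^{-1/2}).
$$

This proves (1). Convergence in distribution follows by taking $s$ purely imaginary and applying Lévy's continuity theorem. ∎

## 3. Proof of the lemma

This section gives the Gessel–Reutenauer bijection [GR], so that the paper is self-contained. Fix a positive integer $a$, and write $[a]=\{1,\dots,a\}$.

Call a pair $(\pi,w)$ *compatible* if $\pi\in S_n$, the map $w:[n]\to[a]$ is weakly increasing, and $\pi$ is increasing on each level set of $w$. We count the compatible pairs with $\pi\in\mathcal C_\lambda$ in two ways.

**First count.** Given $\pi$, compatibility says that $w$ is weakly increasing and that $w(j)<w(j+1)$ at every descent $j$. Subtract from $w(j)$ the number of descents at positions less than $j$. This gives an arbitrary weakly increasing sequence of length $n$ in $[a-D+1]$. So the number of choices of $w$ is

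$$
\binom{a-D+n}{n}=\frac1{n!}\prod_{k=1}^n(a+k-D). \tag{9}
$$

If $a<D$, there are no choices and both sides of (9) vanish.

**Second count.** Order the purely periodic infinite words over $[a]$ lexicographically. The shift $S$, which deletes the first letter, permutes these words. Call an $S$-orbit with $i$ elements a *necklace of length $i$*, and let $f_i$ be the number of such necklaces. Exactly $a^i$ words are fixed by $S^i$, so $\sum_{d\mid i}d f_d=a^i$. Möbius inversion gives

$$
i f_i=\sum_{d\mid i}\mu(i/d)\,a^d. \tag{10}
$$

We claim that compatible pairs correspond bijectively to multisets of necklaces of total length $n$, with the cycle lengths of $\pi$ becoming the necklace lengths.

Given a compatible pair, define the words $u_j=\big(w(j),w(\pi(j)),w(\pi^2(j)),\dots\big)$ and the blocks $B_u=\{j:u_j=u\}$. Then:

- **(a)** $u_1\le u_2\le\dots\le u_n$;
- **(b)** $w(j)$ is the first letter of $u_j$, and $u_{\pi(j)}=Su_j$;
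- **(c)** $\pi$ is increasing on each block.

For (a), let $j<l$. Then $w(j)\le w(l)$. In case of equality we have $\pi(j)<\pi(l)$, so the same comparison applies to the next letters, and so on. Property (b) is immediate, and (c) holds because $w$ is constant on each block.

Suppose the orbit of $u$ has $i$ elements. By (b) and (c), $\pi^i$ is a strictly increasing map from $B_u$ to itself, hence the identity on $B_u$. By (b), no smaller positive power of $\pi$ sends a point of $B_u$ into $B_u$. Thus, as $j$ runs through a cycle of $\pi$, the word $u_j$ runs exactly once through a necklace. Taking one necklace for each cycle gives the required multiset.

Conversely, given a multiset of necklaces of total length $n$, there is exactly one way to satisfy (a)–(c). We must list its $n$ words, with multiplicity, as $u_1\le\dots\le u_n$, and let $w(j)$ be the first letter of $u_j$. We must then let $\pi$ map each block $B_u$ increasingly onto $B_{Su}$, which has the same size.

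This pair is compatible. Indeed, $w$ is weakly increasing by (a). If $j<l$ and $w(j)=w(l)$, then either $u_j=u_l$ or $Su_j<Su_l$. We get $\pi(j)<\pi(l)$ from (c) in the first case, and from (a) and (b) in the second. By (b), the words associated with this pair are the given $u_j$. So the two constructions are mutually inverse, which proves the claim.

**Conclusion.** Equating the two counts gives

$$
\frac1{n!}\sum_{\pi\in\mathcal C_\lambda}\prod_{k=1}^n(a+k-D)=\prod_{i=1}^n\binom{f_i+m_i-1}{m_i}.
$$

Multiply by $n!/|\mathcal C_\lambda|=\prod_i i^{m_i}m_i!$ to get

$$
\mathbb E\prod_{k=1}^n(a+k-D)=\prod_{i=1}^n\prod_{k=0}^{m_i-1}(if_i+ik).
$$

Dividing by $a^n=\prod_i(a^i)^{m_i}$ and using (10) gives (2) at $x=1/a$. The two polynomials in (2) therefore agree at infinitely many points, so they are equal. ∎

## 4. Two remarks

**The rate is optimal.** For the identity class, $W=1/(2\sqrt n)$ and $v(\alpha)=0$. The left side of (1) is then asymptotic to $|s|/(2\sqrt n)$ for each fixed $s\ne0$.

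No other approximating function that depends on the class only through $n$ and $m_1$ can do better on a disc. Comparing coefficients of $x$ in (2) gives $n\,\mathbb EY=m_2-\binom{m_1}2$. For even $n\ge4$, the $n$-cycles and the fixed-point-free involutions both have $m_1=0$, but their values of $\mathbb EW$ differ by $1/(2\sqrt n)$. By Cauchy's estimate, their moment generating functions differ by at least $R/(2\sqrt n)$ somewhere on the circle $|s|=R$.

**Moments.** Let $Z\sim\mathcal N(0,v(\alpha))$. Cauchy's estimate applied to (1) on $|s|=1$ gives

$$
|\mathbb EW^r-\mathbb EZ^r|\le \frac{r!\,C_1}{\sqrt n}\qquad(r\ge1).
$$

In particular $\operatorname{Var}D=n\,v(\alpha)+O(\sqrt n)$ uniformly in $\lambda$. This recovers the asymptotic variance, which is computed separately in [KL1, Section 3].
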